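\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\begin{document}
\title{Cherlin's conjecture for sporadic groups via four-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without machine computation, that an almost simple primitive permutation group with sporadic socle is not binary.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is one case of a conjecture of Cherlin \cite{cherlin1}, which has since been established in full \cite{gls}.

\begin{conj}\label{c:cherlin}
The finite primitive binary permutation groups are the symmetric groups in their natural action, the regular groups of prime order, and the affine groups $V\rtimes O(V)$ with $V$ an anisotropic quadratic space.
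\end{conj}

Cherlin \cite{cherlin2} and Wiscons \cite{wiscons} reduced the conjecture to almost simple groups. We give a new proof of the sporadic case, which is due to Dalla Volta, Gill and Spiga \cite{dgs}. As they do, we count ${}^2F_4(2)'$ as sporadic.

\begin{thm}\label{t:main}
An almost simple primitive permutation group whose socle is a sporadic simple group is not binary.
\end{thm}

Let $G$ be almost simple with sporadic socle $T$. Call an involution of $G$ \emph{exceptional} if it lies outside $T$, or if $T$ is one of $Co_2$, $Fi_{22}$, $Fi_{23}$, $\mathbb B$ and it lies in class 2A. Call all other involutions \emph{ordinary}. We deduce Theorem~\ref{t:main} from the following statement, in which primitivity plays no part.

\begin{thm}\label{t:inv}
In a faithful transitive binary action of $G$, no ordinary involution fixes a point.
\end{thm}

Only six primitive actions satisfy this conclusion. Each has a Frobenius group as point stabilizer, and one pair of $4$-tuples disposes of them all.

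\subsection{Context and methods}

The proof in \cite{dgs} examines the maximal subgroups of each $G$ in turn, using five computer tests and further arguments for the cases that survive them. Recently del Valle and Gill \cite{dvg} classified all binary actions of the quasisimple sporadic groups, which gives Theorem~\ref{t:main} again when $G=T$. Their proof uses {\tt GAP} and {\tt magma}, together with work of Craven, del Valle and Parker on a graph introduced by Gill and Guillot \cite{gg1}. It does not treat the groups $T.2$.

Several of our ideas come from these papers. Lemma~\ref{l:swap} is a form of a construction in \cite[\S2]{dgs}. Applying it to an element with as many fixed points as possible, and passing from one four-group to the next, is the method of \cite{gg1,gg2}. The use of normal subgroups of centralizers appears in \cite[\S2]{dvg}.

The step that shortens the proof is Lemma~\ref{l:key}. We maximize the number of fixed points over ordinary involutions only. The obstruction to the Gill--Guillot argument is then a normal subgroup of the centralizer of a four-group, all of whose involutions are exceptional. For most classes a single four-group shows that there is no such subgroup, and this deals with $T$ and $T.2$ together.

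The lemmas are in \S\ref{s:lemmas}, and \S\ref{s:tests} explains how we apply them. Theorem~\ref{t:inv} is proved in \S\ref{s:max} and \S\ref{s:rest}, and Theorem~\ref{t:main} in \S\ref{s:end}. We rely on published information about the subgroups of the sporadic groups, but make no computer calculation.

\section{Definitions and lemmas}\label{s:lemmas}

Let $G$ act on a finite set $\Omega$. Two tuples $I,J\in\Omega^n$ are \emph{$2$-subtuple complete} if, for all $i$ and $j$, some element of $G$ maps $(I_i,I_j)$ to $(J_i,J_j)$. The action is \emph{binary} if, for every $n\ge2$, any two such tuples lie in the same $G$-orbit. We write $\Fix(g)$ for the set of fixed points of $g$, and $Z_g$ for the pointwise stabilizer of $\Fix(g)$ in $G$. Note that $C_G(g)$ normalizes $Z_g$.

\begin{lem}\label{l:swap}
Suppose that the action is binary, that $\{1,a,b,c\}$ is a four-group in $G$, and that $\Fix(c)\not\subseteq\Fix(a)$. Then $Z_a\cap Z_b$ has even order.
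\end{lem}

\begin{proof}
Take $\gamma\in\Fix(c)\setminus\Fix(a)$. Both $a$ and $b=ca$ interchange $\gamma$ and $\gamma^a$. Consider the map that interchanges these two points and fixes each point of $\Fix(a)\cup\Fix(b)$. On any two points of its domain it agrees with $1$, $a$ or $b$. It is therefore induced by an element of $G$. This element has even order and lies in $Z_a\cap Z_b$.
\end{proof}

From here to the end of \S\ref{s:rest}, we suppose that Theorem~\ref{t:inv} fails for the action of $G$ on $\Omega$. Choose an ordinary involution $z$ with as many fixed points as possible, so that $\Fix(z)\neq\emptyset$. Put $Z=Z_z$, and let $N$ be the setwise stabilizer of $\Fix(z)$ in $T$. Then $N$ contains $Z\cap T$ and normalizes $Z$.

\begin{lem}\label{l:basic}
We have $N\ne T$. Moreover, if $y\in Z$ is an ordinary involution, then:
\begin{enumerate}
\item $\Fix(y)=\Fix(z)$, so $y$ may replace $z$ without changing $Z$ or $N$;
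\item if $g\in T$ and $y^g\in Z$, then $g\in N$; in particular $C_T(y)\le N$;
\item if $C_T(y)$ is maximal in $T$, then $y$ is the only member of $y^T$ in $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
If $N=T$, then every $T$-conjugate of $z$ fixes $\Fix(z)$ pointwise, so $T$ fixes a point. This is impossible in a faithful transitive action. Part (1) follows from the choice of $z$, and (2) follows by applying (1) to $y$ and $y^g$. In (3) we have $N=C_T(y)$, and we apply (2).
\end{proof}

A four-group in $T$ is \emph{pure} if its three involutions are conjugate in $T$.

\begin{lem}\label{l:key}
Let $U=\{1,z,z',z''\}$ be a pure four-group with $U\not\le Z$, and put $K=Z\cap Z_{z'}\cap C_G(U)$. Then $K$ is a normal subgroup of $C_G(U)$ of even order, and all its involutions are exceptional. Every $2$-subgroup of $C_G(U)$ centralizes some involution of $K$.
\end{lem}

\begin{proof}
The sets $\Fix(z)$, $\Fix(z')$ and $\Fix(z'')$ have the same size, and the last two differ from the first because $U\not\le Z$. By Lemma~\ref{l:swap}, $Z\cap Z_{z'}$ has even order. Its elements fix more points than $z$ does, so its involutions are exceptional. It is normalized by $C_G(U)$, so $K$ is normal in $C_G(U)$.

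A group of even order has an odd number of involutions, so any $2$-group acting on it centralizes one of them. Applied to $U$ acting on $Z\cap Z_{z'}$, this shows that $|K|$ is even. Applied to a $2$-subgroup of $C_G(U)$ acting on $K$, it gives the last assertion.
\end{proof}

\section{On four-groups}\label{s:tests}

We use the notation of the ATLAS \cite{atlas}. The facts about $T$ that we quote are of three kinds: involution centralizers \cite[Tables 5.3]{gls3}, maximal subgroups and their involution classes \cite{atlas,survey}, and the subgroups associated with the Golay code \cite[Chapter 5]{book}. Each is stated where it is needed. Two are used throughout.
\begin{itemize}
\item We have $|G:T|\le2$. There are involutions in $\Aut(T)\setminus T$ only when $T$ is $M_{12}$, $M_{22}$, $J_2$, $J_3$, $HS$, $McL$, $Suz$, $He$, $O'N$, $HN$, $Fi_{22}$ or $Fi_{24}'$.
\item In $Co_2$ and $\mathbb B$, the product of two distinct commuting 2A-involutions lies in 2B or 2C. In $Fi_{22}$ and $Fi_{23}$ it lies in 2B. Hence \emph{every four-group in $T$ contains an ordinary involution}.
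\end{itemize}

Let $U$ be a pure four-group containing $z$. By Lemma~\ref{l:key}, each of the following conditions forces $U\le Z$.

\smallskip
\noindent{\bf Test 1.} The group $Z\cap C_G(z)$ contains no exceptional involution. This is automatic if $G$ contains none.

\smallskip
\noindent{\bf Test 2.} Some $2$-subgroup of $C_G(U)$ is centralized by no exceptional involution.

\smallskip
\noindent{\bf Test 3.} Every normal subgroup of $C_G(U)$ of even order contains an ordinary involution.

\smallskip
The $27$ groups $T$ have $47$ classes of ordinary involutions in all, and we show that $z$ lies in none of them. We may always replace $z$ by a conjugate. By Lemma~\ref{l:basic}(1), once a class has been eliminated we know that it is disjoint from $Z$.

\section{Involutions with a maximal centralizer}\label{s:max}

If $C_T(z)$ is maximal in $T$, then a single pure four-group passing one of the tests contradicts Lemma~\ref{l:basic}(3). This applies to the $29$ classes in Tables~\ref{t:1} and~\ref{t:2}, all of which have maximal centralizer.

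\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|c|c|c|}\hline
$T$&$z$&$C_T(z)$&$L$&$C_T(s)$&$r$\\\hline
$M_{12}$&2B&$2^{1+4}{:}S_3$&$4^2{:}D_{12}$&$2\times A_5$&8\\
$J_2$&2A&$2^{1+4}{:}A_5$&$2^{2+4}{:}(3\times S_3)$&$L_3(2){:}2$&8\\
$J_3$&2A&$2^{1+4}{:}A_5$&$*$&$L_2(17)$&8\\
$HS$&2A&$4.2^4{:}S_5$&$4^3{:}L_3(2)$&$S_8$, $2^4.S_5$&4\\
$McL$&2A&$2.A_8$&$*$&$M_{11}$&8\\
$Suz$&2A&$2^{1+6}.U_4(2)$&$2^{2+8}{:}(A_5\times S_3)$&$J_2{:}2$, $M_{12}{:}2$&32\\
$He$&2B&$2^{1+6}.L_3(2)$&$2^6{:}3.S_6$&$3.S_7$&64\\
$O'N$&2A&$4.L_3(4).2$&$*$&$J_1$&64\\
$HN$&2B&$2^{1+8}.(A_5\times A_5).2$&$2^{3+2+6}.(3\times L_3(2))$&$S_{10}$&64\\
$Fi_{24}'$&2B&$2^{1+12}.3.U_4(3).2$&$2^{3+12}.(L_3(2)\times A_6)$&$Fi_{23}$, $2^2.U_6(2).S_3$&8\\
$\mathbb B$&2B&$2^{1+22}.Co_2$&$2^{2+10+20}.(M_{22}{:}2\times S_3)$&$2.{}^2E_6(2){:}2$&8\\\hline
$M_{11}$&2A&$2.S_4$&$*$&&\\
$J_1$&2A&$2\times A_5$&$*$&&\\
$Ly$&2A&$2.A_{11}$&$*$&&\\
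$Th$&2A&$2^{1+8}.A_9$&$*$&&\\
$Co_3$&2A&$2.Sp_6(2)$&$2^4.A_8$&&\\
$Co_1$&2A&$2^{1+8}.O_8^+(2)$&$2^{2+12}{:}(A_8\times S_3)$&&\\
$J_4$&2A&$2^{1+12}.3.M_{22}{:}2$&$2^{3+12}.(S_5\times L_3(2))$&&\\
$Ru$&2A&$2^{1+4+6}.S_5$&$2^{3+8}{:}L_3(2)$&&\\
$\mathbb M$&2B&$2^{1+24}.Co_1$&$2^{2+11+22}.(M_{24}\times S_3)$&&\\
${}^2F_4(2)'$&2A&$2.[2^8].5.4$&$2^2.[2^8].S_3$&&\\\hline
\end{tabular}
\smallskip
\caption{Here $L$ is a maximal subgroup of odd index, and $*$ means that $T$ has one class of involutions. The element $s$ runs over the exceptional involutions of $\Aut(T)$, and $r$ is the least $2$-part of $|T:C_T(s)|$.}\label{t:1}
\end{table}

\begin{prop}\label{p:1}
The class of $z$ is not in Table~\ref{t:1}.
\end{prop}

\begin{proof}
In the lower part of the table there are no exceptional involutions, so by Test~1 it is enough to find a pure four-group in the class. In the upper part we find one that is normal in a Sylow $2$-subgroup $S$ of $T$. Then $|S:C_S(U)|\le2$, and since $r\ge4$, Test~2 applies to $C_S(U)$.

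In the rows marked $*$, every four-group is pure. For $J_3$, $McL$ and $O'N$ the group $S$ has rank at least $3$, and so has a normal four-group.

In the other rows take $S\le L$. Unless $T=He$, the group $L$ has a normal elementary abelian subgroup of order $4$, $8$ or $16$ whose involutions all lie in the given class. This contains a four-group normal in $S$. If $T=He$, then $O_2(L)$ is a $3$-dimensional $\mathbb F_4$-space. Its 2B-involutions make up fifteen $1$-dimensional subspaces, and $S$ normalizes one of them.
\end{proof}

\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|c|}\hline
$T$&$z$&$C_T(z)$&$L$\\\hline
$M_{12}$&2A&$2\times S_5$&$A_4\times S_3$\\
$HS$&2B&$2\times\Aut(A_6)$&$5{:}4\times A_5$\\
$HN$&2A&$2.HS.2$&$A_{12}$\\
$Fi_{23}$&2B&$2^2.U_6(2).2$&$S_4\times Sp_6(2)$\\
$Fi_{24}'$&2A&$2.Fi_{22}{:}2$&$(A_4\times O_8^+(2){:}3){:}2$\\
$\mathbb B$&2C&$(2^2\times F_4(2)){:}2$&$S_4\times{}^2F_4(2)$\\\hline
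$Co_3$&2B&$2\times M_{12}$&$A_4\times S_5$\\
$\mathbb M$&2A&$2.\mathbb B$&$2^2.{}^2E_6(2){:}S_3$\\\hline
\end{tabular}
\smallskip
\caption{Here $L$ is a maximal subgroup containing the four-group that we use.}\label{t:2}
\end{table}

\begin{prop}\label{p:2}
The class of $z$ is not in Table~\ref{t:2}.
\end{prop}

\begin{proof}
For $HS$ let $U$ be a four-group in the factor $A_5$ of $L$. For $HN$ let $U$ be the four-group moving four given letters. Otherwise let $U=O_2(L)$. In each case the involutions of $U$ lie in the given class. By Test~1 we may assume that $G$ has exceptional involutions. This leaves the first six rows, with $G=\Aut(T)$.

\smallskip
{\bf Suppose that $T$ is $Fi_{23}$, $Fi_{24}'$ or $\mathbb B$.} Then $N_G(U)$ is the maximal subgroup $S_4\times X$, where $X$ is $Sp_6(2)$, $O_8^+(2){:}S_3$ or ${}^2F_4(2)$. A non-trivial normal subgroup of $C_G(U)=U\times X$ either meets $U$ non-trivially or contains the socle of $X$, which contains a four-group of $T$. So Test~3 applies.

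\smallskip
{\bf Suppose that $T=M_{12}$.} Then $N_G(U)=S_4\times S_3$, so $C_G(U)=U\times S_3\le T$, and Test~3 applies.

\smallskip
{\bf Suppose that $T=HS$.} Let $x$ have order $5$ in the factor $5{:}4$ of $L$. An involution of $\Aut(A_6)$ that commutes with an element of order $5$ has a centralizer of order $40$. Working in $C_T(z)$, we see that $\langle x\rangle$ is a normal Sylow subgroup of $C_T(U)$. Hence $C_G(U)\le N_G(\langle x\rangle)=5{:}4\times S_5$. So $C_G(U)=5{:}4\times U\le T$, and Test~3 applies.

\smallskip
{\bf Suppose that $T=HN$.} The subgroup $U\times A_8$ of $L$ contains an elementary abelian group of order $2^6$. For exceptional $s$, the group $C_T(s)\cong S_{10}$ has $2$-rank $5$. So Test~2 applies.
\end{proof}

\section{The remaining involutions}\label{s:rest}

Eighteen classes remain. Nine meet a subgroup associated with the Golay code (other than a $2^4$ for the class 2B of $M_{24}$) and are treated first, together with the class 2B of $Fi_{22}$. The other eight are treated in \S\ref{s:comp} and \S\ref{s:simple}.

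\subsection{Using the Golay code}

In each case below $z$ lies in an elementary abelian $2$-subgroup $E$ of $T$ with $C_G(E)=E$. Applying the last assertion of Lemma~\ref{l:key} to $E$, we obtain:
\begin{equation}\label{e:E}
\text{if $z\in U\le E$, with $U$ pure and $U\not\le Z$, then $K\cap E$ contains an exceptional involution.}
\end{equation}

{\bf Suppose that $T$ is $M_{22}$, $M_{23}$ or $M_{24}$, and $z\in{\rm 2A}$.} Let $E\cong2^4$ be the pointwise stabilizer of an octad, chosen to lie in $M_{22}\le M_{23}\le M_{24}$. Then $N_T(E)$ is the maximal subgroup $2^4{:}A_n$, with $n=6$, $7$ or $8$, and it is transitive on $E\setminus\{1\}$. If $G=M_{22}.2$, then $N_G(E)=2^4{:}S_6$.

By \eqref{e:E} we have $E\le Z$. Lemma~\ref{l:basic} now gives $N=N_T(E)$, and shows that every $T$-conjugate of $z$ in $Z$ lies in $E$. The subgroup $2^4{:}A_6$ of $M_{22}$ has an involution $u\notin E$ commuting with $z$, and $\langle z,u\rangle$ is pure. As $u\in N\setminus Z$, the normal subgroup $Z\cap T$ of $N$ equals $E$. So $Z/E$ is a subgroup of $N_G(E)/E$ of order at most $2$ that is normalized by $A_n$, and hence $Z=E$. Now Test~1 gives $u\in Z$, a contradiction.

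\smallskip
{\bf Suppose that $T$ is $Fi_{22}$ or $Fi_{23}$.} Let $E$ be generated by a maximal set $\mathcal B$ of commuting 2A-involutions. Then $|\mathcal B|=n$ is $22$ or $23$, and $N_T(E)$ induces $M_n$ on $\mathcal B$. Each involution of $E$ is a product of one, two or three members of $\mathcal B$, and lies accordingly in 2A, 2B or 2C. The shortest relations among the members of $\mathcal B$ are given by the hexads when $n=22$, and have length $7$ when $n=23$.

First let $T=Fi_{22}$ and $z=ab\in{\rm 2B}$. Take a hexad $\{a,b,c,d,e,f\}$ and put $U=\{1,ab,cd,ef\}$. As $C_T(z)=(2\times2^{1+8}{:}U_4(2)){:}2$ is maximal, $U\not\le Z$. By \eqref{e:E}, $K$ contains a member of $\mathcal B$. It contains only one, since it has no ordinary involution. This member is therefore fixed by the subgroup of $M_{22}$ that stabilizes each of $\{a,b\}$, $\{c,d\}$ and $\{e,f\}$. But that subgroup, $2^4{:}2^2$, has orbits of lengths $2,2,2,16$.

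So the class 2B is eliminated for both groups. Let $z=abc\in{\rm 2C}$. The stabilizer of $\{a,b,c\}$ in $M_n$ fixes no member of $\mathcal B$. Thus if $Z$ contained one member of $\mathcal B$ it would contain two, and so would meet 2B. By \eqref{e:E}, every pure four-group in $E$ containing $z$ lies in $Z$. Fix $d\in\mathcal B\setminus\{a,b,c\}$. Let $e$ be any further member of $\mathcal B$, chosen outside the hexad through $b,c,d$ if $n=22$. Then $\{1,abc,ade,bcde\}$ is pure, so $ade\in Z$. Two choices $e,f$ give $ef\in Z\cap{\rm 2B}$, a contradiction.

\smallskip
{\bf Suppose that $(T,z)$ is $(J_4,{\rm 2B})$, $(Co_1,{\rm 2C})$, $(Co_2,{\rm 2B})$ or $(Co_2,{\rm 2C})$.} We take $E$ as follows.
\begin{center}\small
\begin{tabular}{|c|c|c|c|}\hline
$T$&$N_T(E)$&$E$&orbits on $E\setminus\{1\}$\\\hline
$J_4$&$2^{11}{:}M_{24}$&even part of the cocode&1771 (2A), 276 (2B)\\
$Co_1$&$2^{11}{:}M_{24}$&code modulo the all-ones word&759 (2A), 1288 (2C)\\
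$Co_2$&$2^{10}{:}M_{22}{:}2$&words vanishing at two given points&77 (2A), 330 (2B), 616 (2C)\\\hline
\end{tabular}
\end{center}
For $Co_2$ the three orbits consist of the words of weight $16$, $8$ and $12$. In each case $N_T(E)$ acts irreducibly on $E$, and distinct ordinary involutions of $E$ have distinct maximal subgroups of $N_T(E)$ as their stabilizers.

It suffices to find an ordinary involution $y\ne z$ in $Z\cap E$. Indeed, $N$ then contains the stabilizers of $y$ and $z$, and hence $N_T(E)$, so that $E\le Z$. This contradicts Lemma~\ref{l:basic}(3), applied to the class 2A of $J_4$ or $Co_1$, or to the class 2B of $Co_2$, whose centralizer $(2^{1+6}\times2^4).A_8$ is maximal.

There is a pure four-group $U=\{1,z,z',z''\}$ in $E$. For $J_4$ take the three duads in a triple of points. For the class 2B of $Co_2$ take two octads meeting in four points. In the other two cases the orbit of $z$ contains more than half of $E$, and so meets its translate by $z$. If $U\le Z$, take $y=z'$. Otherwise $T=Co_2$, and \eqref{e:E} gives a 2A-involution $s\in Z\cap Z_{z'}\cap E$.

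If $z\in{\rm 2B}$, then its stabilizer in $N_T(E)$ has an element of order $7$, while that of $s$ has none. So $Z\cap E$ contains at least seven conjugates of $s$. It therefore contains a four-group not containing $z$, and this provides $y$.

If $z\in{\rm 2C}$, then $s$, $sz$ and $sz'$ cannot all have weight $16$. For their pairwise sums have weight $12$, so their complements in the $22$ points would be disjoint $6$-sets, and the sum of all three would be a codeword of weight $4$. Interchanging $z$ and $z'$ if necessary, we may take $y=sz$.

\subsection{Centralizers with a component}\label{s:comp}

Suppose that $(T,z)$ is one of
$$(J_2,{\rm 2B}),\quad(Suz,{\rm 2B}),\quad(Ru,{\rm 2B}),\quad(Co_1,{\rm 2B}),\quad(He,{\rm 2A}).$$
Then $C_T(z)$ has a unique component $L$, which is respectively $A_5$, $L_3(4)$, $Sz(8)$, $G_2(4)$ or $2^2.L_3(4)$. The centralizer of $L$ in $C_T(z)$ is a pure four-group $V=\{1,z,v,w\}$. Also $L$ contains an involution $a$ from the class listed in Table~\ref{t:1}.

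By Proposition~\ref{p:1} we have $L\not\le Z$. Hence the normal subgroup $Z\cap C_G(z)$ of $C_G(z)$ centralizes $L$. No exceptional involution centralizes $L$, since none of the relevant groups $C_T(s)$ in Table~\ref{t:1} contains a copy of $L$. Thus all involutions of $Z\cap C_G(z)$ lie in $V$. By Test~1, $V$ is the only pure four-group containing $z$.

We obtain a contradiction by finding another. If $T=He$, then the involutions of the second factor of $7{:}3\times L_3(2)$ lie in 2A, and each lies in two four-groups of that factor. In the other four cases, 2B consists of exactly those involutions that lift to elements of order $4$ in the double cover $2.T$. The preimages of $V$ and $L$ commute because $L$ is perfect, and $a\in{\rm 2A}$ lifts to an involution. So $va$ and $wa$ lie in 2B, and $\{1,z,va,wa\}$ is pure.

\subsection{The remainder}\label{s:simple}

We are left with $(M_{24},{\rm 2B})$, $({}^2F_4(2)',{\rm 2B})$ and $(\mathbb B,{\rm 2D})$. We first check that Test~1 applies. This is automatic except for $\mathbb B$.

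There $C=C_T(z)$ has shape $2^{9+16}.O_8^+(2).2$, its centre is $\langle z\rangle$, and $Q=O_2(C)$ contains its own centralizer in $C$. Suppose that $s\in Z\cap C$ lies in 2A, and let $S$ be a Sylow $2$-subgroup of $C$ containing $s$. Since 2B and 2C have been eliminated, $s$ commutes with no other $C$-conjugate of itself. A non-central element of a $2$-group always commutes with another of its conjugates, so $s$ is central in $S$, and hence lies in the centre of $Q$. But then all $C$-conjugates of $s$ commute. So $s$ is central in $C$, which is false.

In the three cases $T$ has a subgroup $L$, isomorphic respectively to $L_2(7)$, $L_3(3)$ or $Th$, all of whose involutions are conjugate to $z$. We may assume that $z\in L$. The subgroup $L$ is maximal in the first and third cases, and in the second its only proper overgroup other than $T$ is $L_3(3){:}2$. Comparing $2$-parts of orders gives $\langle L,C_T(z)\rangle=T$.

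By Test~1 and Lemma~\ref{l:basic}(1), if an involution of $L$ lies in $Z$, then so does every involution of $L$ commuting with it. By Bender's theorem \cite{bender}, the commuting graph on the involutions of a non-abelian simple group is connected unless the group is $L_2(2^m)$, $Sz(2^m)$ or $U_3(2^m)$ with $m\ge2$. Hence $L\le Z$. So $N$ contains $\langle L,C_T(z)\rangle=T$, contrary to Lemma~\ref{l:basic}. This completes the proof of Theorem~\ref{t:inv}.\qed

\section{The primitive actions}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $G$ is primitive and binary, and let $H=G_\alpha$ be a point stabilizer. By Theorem~\ref{t:inv}, $H$ contains no ordinary involution. So $H\cap T$ contains no four-group, and it has odd order unless $T$ is $Co_2$, $Fi_{22}$, $Fi_{23}$ or $\mathbb B$. The lists of maximal subgroups \cite[\S4]{survey}, completed for the Monster in \cite{dlp,dlpp}, leave the following pairs $(G,H)$:
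$$(M_{23},23{:}11),\quad(J_3.2,19{:}18),\quad(O'N.2,31{:}30),\quad(Th,31{:}15),\quad(\mathbb B,47{:}23),\quad(\mathbb M,59{:}29).$$
(The last subgroup was shown to be maximal in \cite{dlpp}, after \cite{dgs} was written.) In each case $H=P\rtimes C$ is a Frobenius group, where $P$ has prime order $p$ and $C$ is cyclic of order divisible by an odd prime $q$. We finish with a standard argument; compare \cite[Lemmas 1.7.1 and 1.8.1]{gls}.

Let $Q$ be the Sylow $q$-subgroup of $C$. If $Q$ fixed only $\alpha$, then $N_G(Q)=N_H(Q)=C$. So $Q$ would be a Sylow subgroup of $G$ that is central in its normalizer, and $G$ would have a normal $q$-complement by Burnside's theorem. This is impossible, as $Q\le T$. Hence $Q$ fixes a point $\beta\ne\alpha$. The group $P$ does not fix $\beta$, since otherwise it would be normal in $\langle G_\alpha,G_\beta\rangle=G$.

Identify $\beta^P$ with $\mathbb F_p$ so that $\beta=0$ and $P$ acts by translations. Then $G_\alpha\cap G_\beta$ acts by multiplications, and a generator $x$ of $Q$ multiplies by some $\lambda\ne\pm1$. The tuples
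$$(\alpha,\,0,\,1+\lambda,\,1)\qquad\text{and}\qquad(\alpha,\,0,\,1+\lambda,\,\lambda)$$
are $2$-subtuple complete. Indeed, $x$ fixes $\alpha$ and $0$ and sends $1$ to $\lambda$, while $x^{-1}$ followed by a suitable translation fixes $1+\lambda$ and sends $1$ to $\lambda$. However, an element of $G$ fixing $\alpha$, $0$ and $1+\lambda$ acts trivially on $\mathbb F_p$. So the two tuples lie in different orbits, and $G$ is not binary.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bender} H. Bender, Transitive Gruppen gerader Ordnung, in denen jede Involution genau einen Punkt festl\"a{\ss}t, \emph{J. Algebra} 17 (1971), 527--554.
\bibitem{cherlin1} G. Cherlin, Sporadic homogeneous structures, in \emph{The Gelfand Mathematical Seminars, 1996--1999}, Birkh\"auser, 2000.
\bibitem{cherlin2} G. Cherlin, On the relational complexity of a finite permutation group, \emph{J. Algebraic Combin.} 43 (2016).
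\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.
\bibitem{dgs} F. Dalla Volta, N. Gill and P. Spiga, Cherlin's conjecture for sporadic simple groups, \emph{Pacific J. Math.} 297 (2018).
\bibitem{dvg} C. del Valle and N. Gill, The binary actions of sporadic groups, arXiv:2609.02508.
\bibitem{dlp} H. Dietrich, M. Lee and T. Popiel, The maximal subgroups of the Monster, arXiv:2304.14646.
\bibitem{dlpp} H. Dietrich, M. Lee, A. Pisani and T. Popiel, Explicit construction of the maximal subgroups of the Monster, arXiv:2411.12230.
\bibitem{gg1} N. Gill and P. Guillot, The binary actions of alternating groups, arXiv:2303.06003.
\bibitem{gg2} N. Gill and P. Guillot, The binary actions of simple groups with a single conjugacy class of involutions, arXiv:2402.02269.
\bibitem{gls} N. Gill, M. W. Liebeck and P. Spiga, \emph{Cherlin's Conjecture for Finite Primitive Binary Permutation Groups}, Lecture Notes in Math. 2302, Springer, 2022.
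\bibitem{gls3} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem{book} R. A. Wilson, \emph{The Finite Simple Groups}, Graduate Texts in Math. 251, Springer, 2009.
\bibitem{survey} R. A. Wilson, Maximal subgroups of sporadic groups, arXiv:1701.02095.
\bibitem{wiscons} J. Wiscons, A reduction theorem for primitive binary permutation groups, \emph{Bull. Lond. Math. Soc.} 48 (2016).
\end{thebibliography}
\end{document}
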